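\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\wt}{\mathbf{wt}}
\newcommand{\setR}{\mathbb{R}}
\newcommand\cP{{\mathcal P}}
\newcommand\cL{{\mathcal L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{asses}{Assumptions}

\begin{document}
\title[The MMS threshold for geometries and designs]{The Manickam-Mikl\'os-Singhi Threshold for Partial Geometries and Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a partial geometry of order $(s,t,\alpha)$ has the
Manickam-Mikl\'os-Singhi (MMS) star property if $t\geq(\alpha-1)s+3\alpha-1$.
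This removes the term of order $\alpha\sqrt{s}$ from a bound of Ihringer and
Meagher. We also treat partial geometric designs. In particular, every
$2$-$(n,k,\lambda)$ design with $n\geq k^3+2k-1$ has the MMS star property,
where Huang and Sudakov required $n>10k^3$. For every $k\geq3$ we give a
design, with repeated blocks allowed, on $k^3-1$ points which does not have
the property.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns analogues, for partial geometries and designs, of the
following statement from 1988.

\begin{conjecture*}[Manickam, Mikl\'os, and Singhi \cite{MM,MS}]
If $n\geq4k$ and $n$ real numbers add up to zero, then at least
$\binom{n-1}{k-1}$ of the sums of $k$ of them are nonnegative.
\end{conjecture*}

As in the Erd\H{o}s-Ko-Rado theorem, the bound is the size of a star, the
family of all $k$-sets through one element. Quadratic bounds on $n$ were
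obtained by Alon, Huang, and Sudakov \cite{AHS} and by Chowdhury, Sarkis, and
Shahriari \cite{CSS}, and a linear bound by Pokrovskiy \cite{Pok}. Proofs of
the full conjecture were announced in late 2026 \cite{FC,Proof,WL}.

One can ask the same question for any $k$-uniform hypergraph in which every
vertex has degree $r$. Give the vertices real weights with sum zero, and let
$Y$ be the family of edges whose total weight is nonnegative. The hypergraph
has the \textit{MMS star property} if always $|Y|\geq r$. We say that it has
the \textit{strict MMS star property} if, in addition, $|Y|=r$ occurs only
when $Y$ is a star. The conjecture is the case of the complete hypergraph, and
it does not imply either property for sparser ones. Some graphs and
hypergraphs with the MMS star property were recently found by D\v{z}avoronok
\cite{Dz}. For designs and partial geometries, the best results that we know
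of are the next two.

\begin{theorem*}[Huang and Sudakov \cite{HS}]
A $2$-$(n,k,\lambda)$ design, that is, a $k$-uniform hypergraph on $n$
vertices with all codegrees equal to $\lambda$, has the strict MMS star
property when $n>10k^3$.
\end{theorem*}

\begin{theorem*}[Ihringer and Meagher \cite{IM}]
A partial geometry of order $(s,t,\alpha)$ has the MMS star property when
$t>s\alpha+(1+o(1))\sqrt{2s\alpha^2}$.
\end{theorem*}

For $\alpha\geq2$, the explicit condition behind the second theorem is
\begin{align}\label{eq:IM}
t\geq(\alpha-1)s+2\alpha-\tfrac52
 +\tfrac12\sqrt{8\alpha(\alpha-1)s+20\alpha^2-36\alpha+9}.
\end{align}
In Section~\ref{sec:pg} we eliminate the square root.

\begin{theorem}\label{thm:pg}
A partial geometry of order $(s,t,\alpha)$ has the MMS star property if
\[
t\geq(\alpha-1)s+3\alpha-1.
\]
If $\alpha\geq2$ and $t\geq(\alpha-1)s+3\alpha+1$, then it has the strict MMS
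star property.
\end{theorem}

For $s,\alpha\geq2$ the first bound is smaller than \eqref{eq:IM}, except that
the two agree for $s=\alpha=2$. There is a simple consequence in terms of the
number of points.

\begin{corollary}\label{cor:cube}
A partial geometry with $n$ points and lines of size $k\geq3$ has the MMS star
property if $n\geq k^3$, and the strict MMS star property if $n>k^3$.
\end{corollary}

Partial geometries and $2$-designs are both partial geometric designs. In
Section~\ref{sec:pgd} we prove a bound for this larger class, which lowers the
constant of Huang and Sudakov from $10$ to $1$.

\begin{theorem}\label{thm:pgd}
A partial geometric design with $n$ points and lines of size $k$ has the
strict MMS star property if $n\geq k^3+k^2+k-1$. For a $2$-$(n,k,\lambda)$
design it suffices that
\[
n\geq k^3+2k-1.
\]
\end{theorem}

Section~\ref{sec:examples} shows that little room is left in these bounds.
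Infinitely many partial geometries with $t=(\alpha-1)s+\alpha-1$ do not have
the MMS star property \cite{IM}, so a term linear in $\alpha$ is needed in
Theorem~\ref{thm:pg}. For several $k$ the strict property fails for a
$2$-$(k^3-k+1,k,1)$ design, and the next possible number of points is $k^3$.
Finally, for every $k\geq3$ we construct a $2$-$(k^3-1,k,\lambda)$ design
without the MMS star property. Hence the threshold for $2$-designs, with
repeated blocks allowed, is $k^3+O(k)$.

\section{Preliminaries}\label{sec:prelim}

Let $\cP$ be a set of $n$ points and let $\cL$ be a family of $k$-subsets of
$\cP$, called lines, where $2\leq k<n$. Lines may be repeated and are counted
with multiplicity. Then $(\cP,\cL)$ is a \textsl{partial geometric design}
\cite{BSS}, or $1\frac12$-design \cite{Neu}, if every point lies on $r$ lines
and there are constants $\alpha,\mu>0$ such that
\begin{align}\label{eq:def}
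\sum_{m\ni p}|m\cap\ell|=
\begin{cases}
\alpha, &\text{if } p\notin\ell;\\
\alpha+\mu, &\text{if } p\in\ell,
\end{cases}
\end{align}
for every point $p$ and line $\ell$. We are mainly interested in two cases.
\begin{enumerate}[i.]
\item In a \textsl{partial geometry} of order $(s,t,\alpha)$, where
$s,t,\alpha\geq1$, we have $k=s+1$ and $r=t+1$, two points lie on at most one
line, and a point off a line $\ell$ lies on exactly $\alpha$ lines meeting
$\ell$. Here $\mu=s+t+1-\alpha$ and $\alpha\leq\min\{k,r\}$.
\item In a $2$-$(n,k,\lambda)$ \textsl{design} any two points lie on exactly
$\lambda\geq1$ lines. Here $\alpha=k\lambda$ and $\mu=r-\lambda$.
\end{enumerate}
The $2$-$(n,k,1)$ designs are the partial geometries with $\alpha=k$. For any
partial geometric design we write
\[
s=k-1,\qquad \theta=r-\alpha,\qquad \eta=\frac{\mu}{k},\qquad
\gamma=\mu-s\alpha.
\]
We need two standard facts about the parameters:
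\begin{align}\label{eq:par}
r-\eta=\frac{\alpha n}{k^2},\qquad \mu\geq\frac{r(n-k)}{n-1}.
\end{align}
The first follows by summing \eqref{eq:def} over $p$. For the second, let $A$
be the point-line incidence matrix and $G=AA^T$. By \eqref{eq:def},
$G^2=\mu G+\alpha rJ$. So apart from the eigenvalue $kr$ of the all-ones
vector, each eigenvalue of $G$ is $0$ or $\mu$. Taking the trace gives
$nr\leq kr+(n-1)\mu$.

Consider a weighting $f:\cP\to\setR$ with total $S$, and put
$\wt(\ell)=\sum_{p\in\ell}f(p)$. Let $Y$ be the family of nonnegative lines,
let $N=|Y|$, and let $P$ be the total weight of the lines in $Y$. For a point
$p$ we use the following notation.
\begin{itemize}
\item There are $d_p$ nonnegative lines on $p$, of total weight $x_p$.
\item There are $e_p=r-d_p$ negative lines on $p$, of total weight $-y_p$.
\item There are $z_p=N-d_p$ nonnegative lines not on $p$.
\end{itemize}

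The first lemma extends the eigenvalue identity of \cite[Section 2]{IM}.
Applying such an identity to a line of highest weight is the starting point in
\cite{CSS} and \cite{IM}, and it will be ours too.

\begin{lemma}\label{lem:evalue}
Every line $\ell$ satisfies
\[
\sum_{p\in\ell}(x_p-y_p)=\sum_{m\in\cL}|m\cap\ell|\,\wt(m)
=\mu\,\wt(\ell)+\alpha S.
\]
In a partial geometry, the lines meeting $\ell$, including $\ell$ itself, have
total weight $\theta\,\wt(\ell)+\alpha S$.
\end{lemma}
\begin{proof}
The first equality is a double count. The coefficient of $f(p)$ in the middle
sum is given by \eqref{eq:def}, which proves the second. In a partial
geometry, subtract $s\,\wt(\ell)$ and use $\mu-s=\theta$.
\end{proof}

Huang and Sudakov \cite[Section 2]{HS} estimate sums over the negative edges
through a vertex. If we sum Lemma~\ref{lem:evalue} in this way, then $y_p$
cancels.

\begin{lemma}\label{lem:point}
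If $S\geq0$, then $e_px_p\leq\alpha P$ for every point $p$.
\end{lemma}
\begin{proof}
For a line $m$ put $\kappa_m=\sum_h|h\cap m|$, where $h$ runs over the
negative lines on $p$. By \eqref{eq:def}, we have
$e_p\leq\kappa_m\leq\alpha+\mu$ if $p\in m$, and $0\leq\kappa_m\leq\alpha$
otherwise. The negative lines have total weight $-Q$, where $Q=P-rS$. By
Lemma~\ref{lem:evalue},
\[
-\mu y_p+\alpha e_pS=\sum_{m}\kappa_m\wt(m)
\geq e_px_p-(\alpha+\mu)y_p-\alpha(Q-y_p).
\]
Thus $e_px_p\leq\alpha(Q+e_pS)\leq\alpha P$.
\end{proof}

The points off a negative line have positive total weight, so one expects many
nonnegative lines among them. This idea is used in \cite{AHS,HS}. To obtain a
bound which is strong enough for us, we first change the weights on the
negative line.

\begin{lemma}\label{lem:disjoint}
Suppose that $S=0$ and $\gamma>0$. Let $h$ be a negative line, and let $\zeta$
be the number of nonnegative lines disjoint from $h$.
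\begin{enumerate}[(a)]
\item We have $\eta\gamma(\theta-\zeta)\leq\alpha(\mu+\alpha)\zeta$.
\item In a partial geometry, $\theta\gamma<(\mu+\alpha)\zeta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\chi_q\in\setR^{\cL}$ be the characteristic vector of the star of $q$.
By orthogonal projection there are numbers $\varphi_q$, $q\in h$, such that
\[
\wt'=\wt+\sum_{q\in h}\varphi_q\chi_q
\]
is orthogonal to $\chi_q$ for every $q\in h$. These are the line weights of
the weighting obtained by adding $\varphi_q$ to $f(q)$ for each $q\in h$. We
mark its quantities with a prime. Then $x'_q=y'_q$ for $q\in h$, we have
$\wt'(h)=\wt(h)+S'$, and lines disjoint from $h$ keep their weight.
Lemma~\ref{lem:evalue}, applied to $h$, gives
$0=\mu\,\wt(h)+(\mu+\alpha)S'$. Hence $S'>0$, and so $P'>0$.

Write $P'=P_1+P_2$, where $P_1$ comes from the lines which meet $h$ and $P_2$
from those which do not. By Lemma~\ref{lem:evalue}, every line $\ell$
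satisfies
\[
\mu\,\wt'(\ell)\leq\sum_{u\in\ell\setminus h}x'_u.
\]
Sum this over the lines which contribute to $P_1$. A point off $h$ lies on at
most $\alpha$ of them, and each of them has at most $s$ points off $h$.
Therefore
\[
\mu P_1\leq\alpha\sum_{u\notin h}x'_u\leq\alpha(sP_1+kP_2).
\]
That is, $\gamma P_1\leq k\alpha P_2$, or equivalently
$\gamma P'\leq(\mu+\alpha)P_2$. In particular $P_2>0$. Let $g$ be a line of
highest weight among those disjoint from $h$, and let $M>0$ be its weight. As
$P_2\leq\zeta M$,
\begin{align}\label{eq:Pprime}
\gamma P'\leq(\mu+\alpha)\zeta M.
\end{align}

By Lemma~\ref{lem:evalue}, some $u\in g$ has $x'_u\geq\eta M$. At least
$\theta$ lines on $u$ are disjoint from $h$, so $e'_u\geq\theta-\zeta$. Now
Lemma~\ref{lem:point} gives $(\theta-\zeta)\eta M\leq\alpha P'$, and (a)
follows from \eqref{eq:Pprime}. In a partial geometry, the last part of
Lemma~\ref{lem:evalue} gives $\theta M<\theta M+\alpha S'\leq P'$, and (b)
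follows in the same way.
\end{proof}

\section{Bounds for partial geometries}\label{sec:pg}

In this section $(\cP,\cL)$ is a partial geometry with a zero-sum weighting.
Our aim is to show that the following assumptions are contradictory.

\begin{asses}\label{asses}
\begin{enumerate}[(i.)]
\item $N\leq r$ and $Y$ is not a star;
\item $\alpha N\leq\eta(r-\eta)$.
\end{enumerate}
\end{asses}

By (i.), every point lies on a negative line. So there is also a positive
line, and we scale the weighting so that a line $\ell_1$ of highest weight has
weight $1$. Since $\ell_1$ meets a negative line, Lemma~\ref{lem:evalue} gives
\begin{align}\label{eq:top}
\sum_{p\in\ell_1}x_p>k\eta \qquad\text{and}\qquad \theta<P\leq N.
\end{align}
Define the integers
\[
a=N-\theta,\qquad c=k(\eta-\alpha)=t-(\alpha-1)s-2\alpha+1.
\]
Then $1\leq a\leq\alpha$, $\gamma=\alpha+c$ and $\theta=k\alpha+c-s$. As
$\theta-\eta=s(\eta-1)$, we have the identity
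\begin{align}\label{eq:identity}
\eta(r-\eta)=\alpha\theta+(\eta-\alpha)(\theta-\eta)
=\alpha\theta+s(\eta-\alpha)(\eta-1).
\end{align}
So (ii.) says that
\begin{align}\label{eq:ii}
s(\eta-\alpha)(\eta-1)\geq\alpha a.
\end{align}

\begin{lemma}\label{lem:c}
We have $c\geq a+1$. In particular, $\eta>\alpha$ and $\gamma>0$.
\end{lemma}
\begin{proof}
Since $\theta\geq0$, we have $\eta\geq s/k$. If $\eta<1$, then the left side
of \eqref{eq:ii} is less than $s\alpha/k<\alpha$. If $\eta\geq1$ and
$c\leq a$, then $\eta-\alpha\leq a/k\leq1$, so the left side is at most
$s(a/k)\alpha<\alpha a$. Both cases contradict \eqref{eq:ii}.
\end{proof}

Next we dispose of generalized quadrangles and complete graphs.

\begin{lemma}\label{lem:degenerate}
We have $\alpha\geq2$ and $s\geq2$.
\end{lemma}
\begin{proof}
Suppose that $\alpha=1$. Then $\theta=\gamma=t$ and $N=t+1$, and \eqref{eq:ii}
reads $s(t-1)^2\geq(s+1)^2$. Hence $t\geq3$ and $t^2>s+t+1=\mu+\alpha$. By
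Lemma~\ref{lem:disjoint}(b), each negative line is disjoint from at least two
lines of $Y$. So $d_p\leq t-1$ for all $p$. The nonnegative lines meeting
$\ell_1$ have total weight more than $t$, so all lines of $Y$ meet $\ell_1$.
Let $g$ have highest weight in $Y\setminus\{\ell_1\}$ and let $p$ be the point
$g\cap\ell_1$. As $\alpha=1$, every line of $Y$ which meets $g$ contains $p$.
Lemma~\ref{lem:evalue} now gives $t\,\wt(g)\leq x_p\leq1+(t-2)\wt(g)$. Thus
$\wt(g)\leq1/2$ and $P\leq1+t/2\leq t$, contrary to \eqref{eq:top}.

Suppose that $s=1$ and $\alpha=2$. Then the geometry is the complete graph
$K_n$, and $n\geq7$ because $\eta=(n-2)/2>2$. Assumptions~\ref{asses} give
$N\leq\min\{n-1,n(n-2)/8\}$. Let $f_1\geq\dots\geq f_n$ be the weights of the
points. The first point lies on a negative line, so $f_1+f_n<0$. Hence
$f_i+f_{n+1-i}>0$ for some $i$ with $2\leq i\leq(n+1)/2$. All pairs $j<j'$
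with $j\leq i$ and $j'\leq n+1-i$ are then nonnegative. By concavity in $i$,
\[
N\geq\frac{i(2n+1-3i)}{2}\geq\min\Big\{2n-5,\frac{n^2-1}{8}\Big\},
\]
which is impossible.
\end{proof}

Since $\alpha(r-\alpha)<\alpha N\leq\eta(r-\eta)$, we can choose $\xi$ with
$\alpha<\xi\leq\eta$ and $\xi(r-\xi)=\alpha N$. Put
\[
\rho=\xi-\alpha,\qquad b=a+\rho.
\]
The equation for $\xi$ is equivalent to $\rho(\theta-\xi)=\alpha a$. As
$\theta-\xi\geq s(\eta-1)>2(\alpha-1)\geq\alpha$, we get $\rho<a$.
Consequently
\begin{align}\label{eq:xi}
b\leq\xi<2\alpha,\qquad k\rho\leq c,\qquad
\alpha b=\rho(r-\xi)\leq\rho\theta.
\end{align}

\begin{lemma}\label{lem:lower}
Every point $p$ satisfies $z_p>b$.
\end{lemma}
\begin{proof}
By \eqref{eq:xi}, $\gamma=\alpha+c\geq b+s\rho$. Also $s\alpha\geq s+\alpha$
by Lemma~\ref{lem:degenerate}. Hence
\[
\theta\gamma\geq\theta b+s\alpha b\geq(\theta+s+\alpha)b=(\mu+\alpha)b.
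\]
Apply Lemma~\ref{lem:disjoint}(b) to a negative line on $p$. The lines
disjoint from it do not contain $p$.
\end{proof}

Call $1-\wt(\ell)\geq0$ the \textsl{deficit} of a line $\ell\in Y$. The total
deficit is $D=N-P$, and $D<a$ by \eqref{eq:top}. The lines of $Y$ on $p$ have
total deficit $\delta_p=d_p-x_p$. The next proof shows that $x_p$ can exceed
$\xi$ only if $p$ carries most of the deficit, and that this pushes $x_q$
below $\xi$ at all the other points of $\ell_1$.

\begin{lemma}\label{lem:upper}
There is a point $p$ with
\[
z_p<\frac{kb}{s}\qquad\text{and}\qquad D-\delta_p<\frac b4.
\]
\end{lemma}
\begin{proof}
For any point $q$ we have $x_q+e_q=r-\delta_q$, and
$e_qx_q\leq\xi(r-\xi)-\alpha D$ by Lemma~\ref{lem:point}. Therefore
\begin{align}\label{eq:local}
(x_q-\xi)(e_q-\xi)\leq\xi\delta_q-\alpha D.
\end{align}
Here $e_q-\xi=z_q-b$, which is positive by Lemma~\ref{lem:lower}.

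By \eqref{eq:top}, some $p\in\ell_1$ has $x_p>\xi$. Then \eqref{eq:local}
gives $\xi\delta_p>\alpha D$, so $\delta_p>D/2$. It also follows that
\[
\xi(D-\delta_p)<\rho D<\rho a\leq\frac{b^2}{4}\leq\frac{\xi b}{4},
\]
which is the second claim.

The line $\ell_1$ has deficit $0$, and any other line contains at most one
point of $\ell_1$. Hence the numbers $\delta_q$, $q\in\ell_1\setminus\{p\}$,
add up to at most $D-\delta_p<D/2$. For these $q$ the right side of
\eqref{eq:local} is thus at most $0$. So $x_q\leq\xi$ and, as $e_q\leq r$,
\[
(\xi-x_q)(r-\xi)\geq\alpha D-\xi\delta_q.
\]
We add these $s$ inequalities, and use \eqref{eq:top} and $\xi\leq s\alpha$,
to get
\[
(x_p-\xi)(r-\xi)>s\alpha D-\xi(D-\delta_p)\geq s\alpha\delta_p.
\]
On the other hand, \eqref{eq:local} and $D\geq\delta_p$ give
$(x_p-\xi)(z_p-b)\leq\rho\delta_p$. Together with \eqref{eq:xi}, these two
inequalities yield
\[
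z_p-b<\frac{\rho(r-\xi)}{s\alpha}=\frac bs. \qedhere
\]
\end{proof}

We can now prove the main result of this section. It does not depend on
Assumptions~\ref{asses}.

\begin{proposition}\label{prop:pg}
For every zero-sum weighting of a partial geometry of order $(s,t,\alpha)$
with $n$ points, either $Y$ is a star, or
\[
|Y|>\min\Big\{t+1,\ \frac{(s+t+1-\alpha)\,n}{(s+1)^3}\Big\}.
\]
\end{proposition}
\begin{proof}
By \eqref{eq:par}, the second term equals $\eta(r-\eta)/\alpha$. So a
counterexample satisfies Assumptions~\ref{asses}. Let $p$ be as in
Lemma~\ref{lem:upper}. By \eqref{eq:xi}, $z_p<(ka+c)/s$. With $c\geq a+1$,
$a\leq\alpha$ and $s\geq2$, we obtain
\begin{align*}
\theta-z_p&>k\alpha-s+\frac{(s-1)c-ka}{s}\\
&\geq s(\alpha-1)+\alpha+1-\frac{2a+1}{s}\ \geq\ 2\alpha-\frac32.
\end{align*}
The left side is an integer, so $\theta-z_p\geq2\alpha-1\geq3\alpha/2$.

As in \cite[Section 3]{IM}, consider a line $g$ of highest weight among the
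$z_p>0$ nonnegative lines not on $p$. It meets exactly $\alpha$ lines on $p$,
so Lemma~\ref{lem:evalue} gives $\theta\,\wt(g)\leq\alpha+z_p\wt(g)$. Hence
$\wt(g)\leq2/3$. Each of these $z_p$ lines therefore has deficit at least
$1/3$, and by Lemma~\ref{lem:lower},
\[
D-\delta_p\geq\frac{z_p}{3}>\frac b3.
\]
This contradicts the choice of $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pg}]
Let $T$ be the second term of the minimum in Proposition~\ref{prop:pg}. The
MMS star property holds if $T\geq t=\theta+\alpha-1$, and the strict property
holds if $T\geq\theta+\alpha$. By \eqref{eq:identity},
\[
T-\theta=\frac{sc}{k\alpha}\Big(\alpha-1+\frac ck\Big),
\]
and the right side is increasing for $c\geq0$. The two conditions on $t$ are
$c\geq\alpha$ and $c\geq\alpha+2$. At $c=\alpha$ the right side is at least
$\alpha-1$, because $\alpha\leq k$ implies $s\alpha/k\geq\alpha-1$. At
$c=\alpha+2$ it is at least $\alpha$, because for $2\leq\alpha\leq k$
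\[
sc\Big(\alpha-1+\frac ck\Big)-k\alpha^2
=s(\alpha-2)+4\alpha+4-\frac{(\alpha+2)^2}{k}\geq0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cube}]
If $n\geq k^3$, then $T\geq t+k-\alpha$. This gives the MMS star property, and
the strict property unless $\alpha=k$. Suppose that $\alpha=k$ and $n>k^3$.
Then $n=r(k-1)+1$, so $r\geq k^2+k+2$. The number of lines is $nr/k$, so $k$
divides $r(r-1)$. As $k\geq3$, this rules out $r=k^2+k+2$. Thus
$t\geq k^2+k+2=(\alpha-1)s+3\alpha+1$, and Theorem~\ref{thm:pg} applies.
\end{proof}

For example, an orthogonal array with $k$ rows over an alphabet of size $v$ is
a partial geometry of order $(k-1,v-1,k-1)$ with $kv$ points. By the two
proofs above, it has the MMS star property if $v\geq k^2-1$, and the strict
property if $v\geq k^2$. The bound \eqref{eq:IM} requires
$v\geq k^2+(\sqrt2+o(1))k^{3/2}$.

\section{Bounds for partial geometric designs}\label{sec:pgd}

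When two lines can share several points, the deficits at the points of
$\ell_1$ may add up to more than $D$. In this section we compare just two
points instead. Suppose that any two points lie on at most $\lambda$ lines,
and put
\[
\omega=\min\{\lambda,\alpha\},\qquad \sigma=\frac{k^2\omega}{\alpha}.
\]
By \eqref{eq:def}, $\alpha\leq k\lambda$, so $k\leq\sigma\leq k^2$. For a
$2$-$(n,k,\lambda)$ design, $\sigma=k$.

\begin{lemma}\label{lem:numbers}
If $n\geq k^3+k+\sigma-1$, then $\theta>\eta>\alpha$ and $\gamma>0$, and
\begin{enumerate}[(a)]
\item $\eta(r-\eta-\omega)\geq\alpha r$;
\item $\gamma(\theta-\eta)\geq\alpha(\mu+\alpha)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $(n-k)(n-\sigma)\geq(n-1)(n-k-\sigma+1)\geq(n-1)k^3$. So by
\eqref{eq:par},
\[
\eta(r-\eta-\omega)=\frac{\alpha\mu(n-\sigma)}{k^3}
\geq\alpha r\,\frac{(n-k)(n-\sigma)}{(n-1)k^3}\geq\alpha r.
\]
This is (a), and it implies $\eta>\alpha$ and $\gamma>0$.

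Put $\nu=n/k^2$, so that $\nu\geq\max\{k,5/2\}$. Then $r=\eta+\alpha\nu$ and
$\theta-\eta=\alpha(\nu-1)>0$. Thus (b) is equivalent to
$\mu(\nu-2)\geq\alpha(s(\nu-1)+1)$. From (a) and $\omega\geq\alpha/k$ we get
$\mu(\nu-1-1/k)\geq k\alpha\nu$. So it remains to note that
\begin{align*}
k\nu(\nu-2)-\Big(\nu-1-\frac1k\Big)\big(s(\nu-1)+1\big)
&=\nu^2-3\nu-k+2+\frac{s(\nu-1)+1}{k}\\
&\geq\nu\Big(\nu-\frac52\Big)-(k-2)\geq0.
\end{align*}
The last step uses $\nu\geq5/2$ if $k=2$, and $\nu\geq k$ if $k\geq3$.
\end{proof}

Theorem~\ref{thm:pgd} is contained in the next result.

\begin{proposition}\label{prop:pgd}
A partial geometric design with $n\geq k^3+k+\sigma-1$ has the strict MMS star
property.
\end{proposition}
\begin{proof}
Suppose that for some zero-sum weighting $N\leq r$ and $Y$ is not a star. Then
every point lies on a negative line and $P>0$. Scale so that the highest
weight of a line is $1$. Choose a point $p$ for which $e=e_p$ is smallest, and
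note that $z_p\leq e$.

By Lemma~\ref{lem:evalue}, a line of weight $1$ has a point $u$ with
$d_u\geq x_u\geq\eta$. Hence $e\leq r-\eta$. For a negative line on $p$,
Lemmas~\ref{lem:disjoint}(a) and~\ref{lem:numbers}(b) give
$\eta(\theta-\zeta)\leq(\theta-\eta)\zeta$. Hence
$\eta\leq\zeta\leq z_p\leq e$. By Lemma~\ref{lem:numbers}(a), it follows that
\begin{align}\label{eq:middle}
e(r-e)\geq\eta(r-\eta)>\alpha r.
\end{align}

Let $X=P-x_p$ be the total weight of the nonnegative lines not on $p$. By
Lemma~\ref{lem:point}, $X\geq P(e-\alpha)/e>0$. Let $g$ be a line of highest
weight among those not on $p$, and let $M>0$ be its weight. Then $X\leq eM$,
and by Lemma~\ref{lem:evalue} there is a point $q\in g$ with $x_q\geq\eta M$.
Put
\[
\tau=\frac{\eta(e-\alpha)}{\alpha e}>0.
\]
Lemma~\ref{lem:point} at $q$ gives $e_qx_q\leq\alpha P\leq\eta X/\tau$.
Therefore
\begin{align}\label{eq:q}
\tau e_qx_q\leq\eta X\qquad\text{and}\qquad\tau e_qM\leq X\leq eM.
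\end{align}
In particular $e_q\leq e/\tau$, and so $\tau\leq1$ by the choice of $p$.

Since $q\in g$ and $p\notin g$, at most $\omega$ lines contain both $p$ and
$q$. The number of lines of $Y$ which contain neither point is thus at most
\[
R=r-d_p-d_q+\omega=e+e_q-r+\omega.
\]
So $R\geq0$ and $X\leq x_q+RM$. Multiplying by $\tau e_q/X$ and using
\eqref{eq:q}, we find that $\tau e_q\leq\eta+R$. That is,
\[
r-\eta-\omega\leq e+(1-\tau)e_q\leq e+(1-\tau)\frac e\tau=\frac e\tau.
\]
Now Lemma~\ref{lem:numbers}(a) gives
$\alpha r\leq\eta e/\tau=\alpha e^2/(e-\alpha)$. This means that
$e(r-e)\leq\alpha r$, contrary to \eqref{eq:middle}.
\end{proof}

\section{Counterexamples near the bounds}\label{sec:examples}

Two families of $2$-$(n,k,1)$ designs without the MMS star property come close
to Theorem~\ref{thm:pg}. In both, $s=q$ and $\alpha=q+1$. Ihringer and Meagher
\cite[Section 4]{IM} give one with $t=(\alpha-1)s+\alpha-1$ for each prime
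power $q$. These have $k^3-2k^2+2k$ points, so the leading term in
Theorem~\ref{thm:pgd} is optimal even for designs without repeated lines.
Huang and Sudakov \cite[Section 3]{HS} give one with
$t=(\alpha-1)s+2\alpha-2$ whenever $q$ and $q+1$ are both prime powers.

To get closer to $k^3$ points we use a subdesign on $k^2$ points, with the
two-valued weighting that appears in both of these papers.

\begin{lemma}\label{lem:sub}
Suppose that a $2$-$(n,k,\lambda)$ design with $k^2<n<k^3$ has a set $W$ of
$k^2$ points which contains every line that meets it at least twice. Then
there is a zero-sum weighting for which $|Y|=\lambda k(k+1)$ and $Y$ is not a
star.
\end{lemma}
\begin{proof}
Use the weight $n-k^2$ on $W$ and $-k^2$ elsewhere. A line not contained in
$W$ has weight at most $n-k^2-(k-1)k^2=n-k^3<0$. So $Y$ consists of the lines
in $W$. They form a $2$-$(k^2,k,\lambda)$ design, which has $\lambda k(k+1)$
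lines and no point common to all of them.
\end{proof}

\begin{theorem}\label{thm:example}
For every $k\geq3$ there is a $2$-$(k^3-1,k,\lambda)$ design, possibly with
repeated lines, which does not have the MMS star property.
\end{theorem}
\begin{proof}
Split $k^3-1$ points into a set $W$ of size $k^2$ and a set $U$ of size
$v=k^3-k^2-1$. We first assign rational multiplicities to $k$-sets. Give each
$k$-subset of $W$ the multiplicity $1/\binom{k^2-2}{k-2}$, and each $k$-set
with exactly one point in $W$ the multiplicity $1/\binom{v-1}{k-2}$. Now every
pair of points which meets $W$ is covered with total multiplicity $1$. Every
pair in $U$ is covered with total multiplicity
\[
\beta=k^2\,\frac{\binom{v-2}{k-3}}{\binom{v-1}{k-2}}
=\frac{k^2(k-2)}{k^3-k^2-2}<1.
\]
Give each $k$-subset of $U$ the multiplicity $(1-\beta)/\binom{v-2}{k-2}$.
Multiplying by a common denominator $\lambda$, we obtain a
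$2$-$(k^3-1,k,\lambda)$ design to which Lemma~\ref{lem:sub} applies. Its stars
have size
\[
\lambda\,\frac{k^3-2}{k-1}=\lambda\Big(k^2+k+\frac{k-2}{k-1}\Big)
>\lambda k(k+1). \qedhere
\]
\end{proof}

The case $k=3$ of the next example is in \cite[Section 4]{IM}.

\begin{proposition}\label{prop:strict}
For $k\in\{3,4,5,7,8,9\}$ there is a $2$-$(k^3-k+1,k,1)$ design which does not
have the strict MMS star property. As a partial geometry it has
$t=(\alpha-1)s+3\alpha-2$.
\end{proposition}
\begin{proof}
For these $k$ there are an affine plane of order $k$ and $k-2$ mutually
orthogonal Latin squares of order $k^2-1$; see the table in
\cite[Section III.3]{CD}. The squares give a transversal design with $k$
groups of size $k^2-1$. Add one new point, and place an affine plane of order
$k$ on each group together with this point. This standard construction yields
a $2$-$(k^3-k+1,k,1)$ design, whose stars have size $k(k+1)$. Apply
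Lemma~\ref{lem:sub} to one of the planes.
\end{proof}

\section{Further work}

For the values of $k$ in Proposition~\ref{prop:strict}, a single number of
points separates the counterexample from Corollary~\ref{cor:cube}.

\begin{question}
Does every $2$-$(k^3,k,1)$ design have the strict MMS star property?
\end{question}

For the MMS star property itself, we have not found the exact coefficient of
$\alpha$. The examples of Huang and Sudakov suggest the following.

\begin{question}
Does every partial geometry with $t\geq(\alpha-1)s+2\alpha-1$ have the MMS
star property?
\end{question}

For $s=\alpha=2$ this includes the conjecture in \cite{IM} on Latin squares of
order $6$, which our bounds do not reach. For $2$-designs of arbitrary index
and $k\geq3$, Theorems~\ref{thm:pgd} and~\ref{thm:example} place the largest
number of points of a counterexample between $k^3-1$ and $k^3+2k-2$. Its exact
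value remains open.

\begin{thebibliography}{99}

\bibitem{AHS} N. Alon, H. Huang, and B. Sudakov. Nonnegative $k$-sums,
fractional covers, and probability of small deviations.
\emph{J. Combin. Theory Ser. B}, 102:784--796, 2012.

\bibitem{BSS} R. C. Bose, S. S. Shrikhande, and N. M. Singhi. Edge regular
multigraphs and partial geometric designs with an application to the embedding
of quasi-residual designs. In \emph{Colloquio Internazionale sulle Teorie
Combinatorie (Roma, 1973), Tomo I}, pages 49--81, 1976.

\bibitem{CSS} A. Chowdhury, G. Sarkis, and S. Shahriari. The
Manickam-Mikl\'os-Singhi conjectures for sets and vector spaces.
\emph{J. Combin. Theory Ser. A}, 128:84--103, 2014.

\bibitem{CD} C. J. Colbourn and J. H. Dinitz, editors. \emph{Handbook of
Combinatorial Designs}. Chapman \& Hall/CRC, second edition, 2007.

\bibitem{Dz} A. D\v{z}avoronok. The Manickam-Mikl\'os-Singhi property in
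graphs and hypergraphs. arXiv:2605.22708, 2026.

\bibitem{FC} L. Fan and Y. Chen. A proof of the Manickam-Mikl\'os-Singhi
conjecture. arXiv:2611.41040, 2026.

\bibitem{HS} H. Huang and B. Sudakov. The minimum number of nonnegative edges
in hypergraphs. \emph{Electron. J. Combin.}, 21(3), 2014. arXiv:1309.2549.

\bibitem{IM} F. Ihringer and K. Meagher. Manickam-Mikl\'os-Singhi conjectures
on partial geometries. arXiv:1606.06275, 2016.

\bibitem{MM} N. Manickam and D. Mikl\'os. On the number of non-negative
partial sums of a non-negative sum. \emph{Colloq. Math. Soc. J\'anos Bolyai},
52:385--392, 1988.

\bibitem{MS} N. Manickam and N. M. Singhi. First distribution invariants and
EKR theorems. \emph{J. Combin. Theory Ser. A}, 48:91--103, 1988.

\bibitem{Neu} A. Neumaier. $t\frac12$-designs. \emph{J. Combin. Theory
Ser. A}, 28:226--248, 1980.

\bibitem{Pok} A. Pokrovskiy. A linear bound on the Manickam-Mikl\'os-Singhi
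conjecture. \emph{J. Combin. Theory Ser. A}, 133:280--306, 2015.

\bibitem{Proof} \emph{Proof of the MMS conjecture}. Preprint,
arXiv:2612.08455, 2026.

\bibitem{WL} J. Wen and B. Lv. Counting nonnegative $k$-sums: The
Manickam-Mikl\'os-Singhi conjecture and beyond. arXiv:2612.12625, 2026.

\end{thebibliography}

\end{document}
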